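# A general stability theorem for the circumference of a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Ning described the 2-connected graphs of given circumference and minimum degree whose size exceeds the second extremal level, and asked for a stability theorem at every further level. We prove such a theorem for all orders $n>c$, at a depth linear in the circumference $c$. For 3-connected graphs whose minimum degree is large compared with the depth, the only structures are joins $K_r\vee F$. For large $n$ we obtain an exact structure theorem down to $(c/3+O(1))n$ edges, and the constant $1/3$ is best possible.

## 1. Introduction

Graphs are finite and simple. We write $c(G)$ for the circumference and $\vee$ for the join. A *linear forest* is a union of vertex-disjoint paths, and $\operatorname{lf}(F)$ is the largest number of edges of a linear forest in $F$. Let $W_{n,r,c}=K_r\vee(K_{c-2r+1}\cup\overline K_{n-c+r-1})$. Its number of edges is
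$$f(n,r,c)=\binom{c-r+1}{2}+r(n-c+r-1)=rn-\binom{r+1}{2}+\binom{c-2r+1}{2}.$$
Since $f(n,r+1,c)-f(n,r,c)=n-2c+3r$, the function $f$ is convex in $r$. For $n>c$ it is increasing on $r\ge c/3$.

### Previous results

Sharpening the Erdős–Gallai theorem [6], Kopylov [11] proved that a 2-connected $n$-vertex graph of circumference $c<n$ has at most $\max\{f(n,2,c),f(n,\lfloor c/2\rfloor,c)\}$ edges. The stability problem is to describe such graphs when $\delta(G)\ge k$ and
$$e(G)>\max\{f(n,k+a,c),\ f(n,\lfloor c/2\rfloor-b,c)\}.\tag{1}$$

- Füredi, Kostochka, Luo and Verstraëte [9, 10] settled $a=b=1$ for $k=2$.
- Ma and Ning [12] settled $a=b=1$ for all $k$ and $c\ge10$. The graph lies in $W_{n,k,c}$, in $W_{n,\lfloor c/2\rfloor,c}$, or in one of a few explicit families with a 2-vertex cut. They asked for a "general and clear stability result" for fixed $a,b$, for $k$-connected graphs or even for 3-connected graphs of minimum degree at least $k$.
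- Ma and Yuan [13] gave new proofs and a version counting cliques. Their key lemma works at the level $b=1$.
- Yuan [15] and Chen and Tang [4] classified the 2-connected non-Hamiltonian graphs with $c(G)=\omega+\delta-1$ and $c(G)=\omega+\delta$, respectively. These correspond to $r=k$ and $r=k+1$ in Theorem 1(i) below.

Further from the extremal size, approximate results are known. Fomin, Golovach, Sagunov and Simonov [8] find a dense or dense bipartite-like subgraph when $c(G)$ is within a factor of about $1+1/80$ of the maximum average degree. Christoph, Müyesser and Wigderson [5] describe all graphs of circumference $c$ up to the deletion of $o(cn)$ edges. Neither gives the structure at the exact thresholds (1).

### New results

For $S\subseteq V(G)$, an *$S$-forest* is a possibly empty linear forest in $G$ all of whose paths have both ends in $S$. Define
$$\mu(S)=\max_L|V(L)\setminus S|,\qquad \lambda(S)=\max_L e(L-S),$$
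where $L$ ranges over the $S$-forests. In $W_{n,r,c}$, a largest clique has $\mu=r-1$, and the set of $r$ dominating vertices has $\lambda=c-2r$. We show that these two features account for all graphs satisfying (1).

**Theorem 1.** Let $a,b\ge1$, $k\ge2$ and $n>c\ge2000b$. Assume that $a\le c/8$, or $k\ge2b$, or $n\ge c+2b$. Let $G$ be a 2-connected $n$-vertex graph with $\delta(G)\ge k$ satisfying (1). Then $c(G)\le c$ if and only if, for some integer $r\le c/2$, one of the following holds:

(i) $k\le r<k+a$, and some set $K$ of $c-r+1$ vertices has $\mu(K)\le r-1$;

(ii) $r>\lfloor c/2\rfloor-b$, and some set $A$ of $r$ vertices has $\lambda(A)\le c-2r$.

Moreover, $r$ can then be chosen so that $e(G)\le f(n,r,c)$.

**Theorem 2.** In Theorem 1, suppose also that $G$ is 3-connected and $k\ge\max\{7a+5,\,2b+2\}$. Then $c(G)\le c$ if and only if $G\subseteq K_r\vee F$ for some graph $F$ with $\operatorname{lf}(F)\le c-2r$, where $k\le r<k+a$ or $\lfloor c/2\rfloor-b<r\le\lfloor c/2\rfloor$.

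For large $n$ we can go much deeper.

**Theorem 3.** Let $n>c\ge12$, and let $G$ be a 2-connected $n$-vertex graph with $c(G)\le c$ and
$$e(G)>(\lceil c/3\rceil+1)n+2c^2/9.$$
Then some set $A$ of $r\ge c/3+1$ vertices satisfies $\lambda(A)\le c-2r$ and $e(G)\le f(n,r,c)$.

In particular, let $t\le c/2$ be an integer with $(t-c/3-2)n\ge c^2/2$. Then the hypothesis $e(G)>f(n,t,c)$ suffices, and it gives $r>t$.

Theorems 1 and 2 answer the question of Ma and Ning for all $a,b$ once $c\ge\max\{8a,2000b\}$. We have not optimized the constant 2000, and for $a=b=1$ we do not recover the small values of $c$ covered in [12]. Section 7 shows that the range of $t$ in Theorem 3 is optimal up to an additive constant, and that the side condition in Theorem 1 cannot be dropped.

Füredi, Kostochka and Verstraëte asked for a description when $c$ is even, $n\ge3c/2$ and $e(G)\ge f(n,c/2-2,c)$; see [12, Section 6]. Here $f(n,r,c)<f(n,c/2-2,c)$ for $r\in\{2,3,c/2-3\}$. Theorem 1 with $(k,a,b)=(2,1,3)$ therefore gives an answer for $c\ge6000$. Such a 2-connected graph has $c(G)\le c$ exactly when, for some $i\in\{0,1,2\}$, a set $A$ of $c/2-i$ vertices has $\lambda(A)\le2i$.

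The proofs use Kopylov's core argument [11], closure arguments of Bondy–Chvátal type [3], and edge counts relative to a longest cycle as in [2, 12]. Rerouting a cycle through a dense part and a system of outside paths is also central in [8].

## 2. Preliminaries

We use Hall's theorem, Menger's theorem, the Erdős–Gallai bound $e(G)\le c(G)(n-1)/2$, and the following results. Here $d_X(v)$ is the number of neighbours of $v$ in $X$.

- **(T1)** (Pósa's lemma; see [11].) If $P$ is a path with ends $x,y$ in a 2-connected graph $G$, then $c(G)\ge\min\{|V(P)|,\,d_P(x)+d_P(y)\}$.
- **(T2)** (Fan [7].) Any two vertices of a 2-connected graph are joined by a path whose length is at least the average degree of the other vertices.
- **(T3)** (Augmenting form of Menger's theorem [14].) If there are two disjoint $S$–$T$ paths, and some $S$–$T$ path ends at $y\in T$, then there are two disjoint $S$–$T$ paths one of which ends at $y$.
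- **(T4)** (Akiyama, Avis and Era [1].) If $F-S$ has at most $2|S|$ isolated vertices for every $S\subseteq V(F)$, then $F$ has a spanning linear forest without isolated vertices.

Isolated vertices of linear forests are always discarded. Relative to a set $S$, an *ear* is a path with distinct ends in $S$ and no inner vertex in $S$. Relative to a set $A$, an edge is *outer* if it has no end in $A$. The *weight* $w(L)$ of a subgraph $L$ is its number of outer edges.

Let $L$ be a linear forest and $u$ a vertex of $G$ lying on at most one edge of $L$. To *orient $L$ from $u$* is to direct each of its paths so that no edge enters $u$. For $ux\in E(G)\setminus E(L)$, to *link $u$ to $x$* is to delete the edge entering $x$, if there is one, and add $ux$. The result is a linear forest.

With $c$ fixed, a *hub* is a set $A$ with $|A|\ge c/3+1$ and $\lambda(A)\le c-2|A|$. Writing $r=|A|$ and $\ell=c-2r$, this says that $r\ge\ell+3$ and $\lambda(A)\le\ell$.

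A graph is *saturated* if it is edge-maximal subject to $c(G)\le c$. In a saturated graph, any two nonadjacent vertices are joined by a path with more than $c$ vertices.

**Lemma 4.** Let $G$ be 2-connected.

(a) If $2\le r\le c/2$, $|K|=c-r+1$ and $\mu(K)\le r-1$, then $c(G)\le c$.

(b) If $G$ has a hub $A$, then $c(G)\le c$.

(c) For every graph $F$ and every $r\ge2$, we have $c(K_r\vee F)\le2r+\operatorname{lf}(F)$.

*Proof.* Part (c) follows by deleting the vertices of $K_r$ from a cycle. For (a) and (b), let $S=K$ or $S=A$, and let $D$ be a cycle with $p$ vertices in $S$.

If $p\le1$, then 2-connectivity gives an ear containing at least half the edges of $D$. Hence $|D|\le2r\le c$ in (a), and $|D|\le2\ell+4\le c$ in (b).

If $p\ge2$, then $D$ consists of $p$ ears, and omitting any one leaves an $S$-forest.

In (a), if some ear is an edge, then $|D|\le p+r-1\le c$. Otherwise omit a shortest ear, with $j\ge1$ inner vertices. Then $j+p-2\le r-1$, so $|D|\le p+j+r-1\le2r$.

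In (b), we have $|D|\le2p+w(D)$. If some ear has weight zero, this is at most $2r+\ell=c$. Otherwise omit a lightest ear, of weight $j\ge1$. Then $j+p-2\le\ell$, so $|D|\le2p+j+\ell\le3\ell+3\le c$. ∎

This proves the "if" parts of Theorems 1 and 2.

## 3. A maximal hub bounds the number of edges

The next proposition turns the existence of any hub into an exact result.

**Proposition 5.** Let $A$ be a hub of a 2-connected $n$-vertex graph $G$, and put $r=|A|$ and $\ell=c-2r$.

(a) If $\delta(G)\ge\ell+3$, then $\operatorname{lf}(G-A)\le\ell$.

(b) If $A$ is an inclusion-maximal hub, then $e(G)\le f(n,r,c)$.

*Proof.* Adding edges creates no new hubs, so we may assume that $G$ is edge-maximal subject to $\lambda(A)\le\ell$. Then $A$ is a clique. Let $B$ be the largest subset of $V(G)\setminus A$ each of whose vertices has at least $\ell+3$ neighbours in $A\cup B$. It is the union of all sets with this property.

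**Claim 1.** $B$ is complete to $A$.

Suppose not. Adding a missing edge creates an $A$-forest of weight greater than $\ell$. Hence $G$ has a linear forest $L$ of weight greater than $\ell$ with exactly one end $u$ outside $A$, where $u\in B$. It consists of $m$ ears and a *tail*, which runs from $u$ to the first vertex of $A$. Choose such an $L$ with $m$ minimum, and then with the longest tail. All neighbours of $u$ in $B$ lie on $L$.

Write $w(L)=\ell+1+\sigma$. Let the tail have weight $q$ and the ears have weights $w_1,\dots,w_m$. By minimality, each $w_j\ge\sigma+1$. Orient $L$ from $u$.

Every neighbour of $u$ in $A$ is entered by an edge of $L$, since otherwise linking gives an $A$-forest of weight $w(L)$. Next suppose that $u$ is adjacent to the $i$-th inner vertex of an ear. Link $u$ to it and discard the preceding inner vertices of that ear. This gives an $A$-forest of weight $w(L)+2-i$, so $i>\sigma+2$.

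Thus every neighbour of $u$ in $A\cup B$ lies on the tail, or is the last vertex of an ear, or is one of the last $w_j-\sigma-1$ inner vertices of the $j$-th ear. Therefore
$$\ell+3\le q+1+\sum_{j=1}^m(w_j-\sigma)=\ell+2-(m-1)\sigma.$$
This forces $m=0$, so $u$ has at least $\ell+2$ neighbours on $L-A$.

Let $y$ be the farthest of them from $u$ along $L$, and let $T$ be the vertex set of the subpath from $y$ to $u$. By (T3), there are two disjoint $A$–$T$ paths, ending at $y$ and at some $z$.

The graph $G[T]$ has a $y$–$z$ path containing $u$ and all its neighbours in $T$. If $z=u$, use $L$. Otherwise follow $L$ from $y$ to the last neighbour of $u$ before $z$, jump to $u$, and return along $L$ to $z$. We obtain an ear of weight at least $\ell+2$, a contradiction.

**Claim 2.** Every $(A\cup B)$-forest $L$ has $w(L)\le\ell$.

Otherwise keep at most $\ell+1$ components of $L-A$ of total weight greater than $\ell$, together with their edges to $A$ in $L$. While some end $u$ lies in $B$, orient from $u$. At most $\ell+1<r$ vertices of $A$ are entered, so by Claim 1 we can link $u$ to a vertex of $A$ that is not entered. The process ends with an $A$-forest of weight greater than $\ell$, a contradiction.

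If $\delta(G)\ge\ell+3$, then $B=V(G)\setminus A$, and Claim 2 gives (a).

Now assume that $A$ is a maximal hub. We use the following observation.

(∗) Let $L$ be an $(A\cup B)$-forest oriented from $u\in B$. If a neighbour $x\in B$ of $u$ is not entered by an outer edge, then linking $u$ to $x$ gives an $(A\cup B)$-forest containing $ux$ and all outer edges of $L$.

**Claim 3.** Every $u\in B$ has $d_B(u)\le\ell$.

As $A\cup\{u\}$ is not a hub, some $(A\cup\{u\})$-forest has at least $\ell-1$ edges avoiding $A\cup\{u\}$. Delete its edges between $u$ and $A$. If $d_B(u)>\ell$, Claim 2 lets us apply (∗) until $u$ lies on two outer edges. The weight is then at least $\ell+1$, contrary to Claim 2.

**Claim 4.** Distinct nonadjacent $u,v\in B$ have $d_B(u)+d_B(v)\le\ell$.

In $G+uv$, some $A$-forest of weight greater than $\ell$ contains $uv$. Close it into a cycle using edges inside $A$, and delete $uv$. This gives a $u$–$v$ path $P$ containing an edge inside $A$, and $w(P)=\ell$ by Claim 2.

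Direct $P$ from $u$ to $v$. By (∗) and Claim 2, every neighbour of $u$ in $B$ is the second vertex of an outer edge of $P$. Symmetrically, every neighbour of $v$ in $B$ is the first vertex of one. If the claim fails, some outer edge $xy$ of $P$, directed from $x$ to $y$, has $vx,uy\in E(G)$. Then $P-xy+vx+uy$ is a cycle of weight $\ell+1$. Deleting an edge inside $A$ contradicts $\lambda(A)\le\ell$.

**Counting edges.** Direct the paths of a maximum linear forest of $G[B]$, and let $I$ be the set of entered vertices. Then $|I|\le\ell$ by Claim 2. By maximality, $I$ meets every edge of $G[B]$.

Put $g(v)=\ell-d_B(v)\ge0$, and let $\bar e$ be the number of nonadjacent pairs in $I$. Each such pair has $g(u)+g(v)\ge\ell$, and each vertex lies in fewer than $\ell$ pairs. Summing gives $\bar e\le\sum_{v\in I}g(v)$. Hence
$$e(G[B])=\sum_{v\in I}d_B(v)-\binom{|I|}{2}+\bar e\le\ell|I|-\binom{|I|}{2}\le\binom{\ell+1}{2}.$$

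By the maximality of $B$, the vertices outside $A\cup B$ can be deleted one at a time, each having degree at most $\ell+2<r$ when deleted. So
$$e(G)\le\binom r2+r(n-r)+\binom{\ell+1}{2}=f(n,r,c).\qquad∎$$

## 4. Finding a hub, and the proof of Theorem 3

**Lemma 6.** Let $C$ be a longest cycle of a 2-connected graph $G$, where $|C|\le c$ and $c\ge12$. Let $R$ be a component of $G-C$, and let $v_R\in R$ have the most neighbours on $C$. Then at most $d_C(v_R)+(c/3+1)(|R|-1)$ edges meet $R$.

*Proof.* Each vertex $v\ne v_R$ of $R$ lies in exactly one block $D$ of $R$ in which it is not the vertex nearest to $v_R$. Put $\rho=\rho(v)=e(D)/(|D|-1)$ and $p=d_C(v)$. As $\sum_v\rho(v)=e(R)$, it suffices to show that $p+\rho\le c/3+1$. Note that $c/4+2\le c/3+1$.

If $D$ is an edge, then $\rho=1\le c/4$. Otherwise, by (T2), any two vertices of $D$ are joined in $D$ by a path of length at least $\max\{2,2\rho-2\}$. With two disjoint $D$–$C$ paths, this gives an ear of length at least $2\rho$ relative to $V(C)$. Both arcs of $C$ between its ends are at least as long, so again $\rho\le c/4$. This settles the case $p\le2$.

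Let $p\ge3$, and let $q$ be the length of a longest $v$–$v_R$ path in $R$. Choose sets $X$ and $X'$ of $p$ neighbours on $C$ of $v$ and $v_R$, respectively, and put $j=|X\cap X'|$. The set $X\cup X'$ cuts $C$ into $2p-j$ arcs, each of length at least 2. At least $\max\{j,2\}$ arcs have one end in $X$ and the other in $X'$, and these have length at least $q+2$. So
$$c\ge4p-2j+q\max\{j,2\}.$$
If $D$ is an edge, this gives $c\ge3p$, as required. Otherwise $q\ge\max\{2,2\rho-2\}$, so $c\ge4p+2q-4\ge4(p+\rho)-8$. ∎

**Lemma 7.** Let $c(G)\le c$, and let $\theta\ge c/3+1$ be an integer. Let $A,Y$ be disjoint nonempty vertex sets with $|A|\le c-\theta$. Suppose that each vertex of $Y$ has at least $\theta$ neighbours in $A$, and each vertex of $A$ has more than $c-\theta$ neighbours in $Y$. Then $A$ is a hub.

*Proof.* Put $r=|A|\ge\theta$ and $\ell=c-2r$, and suppose that $\lambda(A)>\ell$. Choose an $A$-forest $L$ of weight greater than $\ell$ with the least number $m$ of ears. If $\ell<0$, then $L$ is empty. If $\ell\ge0$, then every ear has positive weight and $m\le\ell+1<\theta$.

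For $\ell\ge0$ we can arrange that $|V(L)\cap Y|\le\ell+m+1$. Fix an ear, with inner vertices $x_1,x_2,\dots$. The other ears have total weight $w'\le\ell$ and have $w'+m-1$ inner vertices. If no $x_i$ with $i\ge\ell+2-w'$ lies in $Y$, the bound holds. Otherwise take the first such $x_i$, delete the part of the ear after it, and orient from $x_i$. At most $m<\theta$ vertices of $A$ are entered, so we can link $x_i$ to a neighbour in $A$ that is not entered. The resulting $A$-forest has $m$ ears, has weight greater than $\ell$, and satisfies the bound.

Order $A$ cyclically so that the ends of each ear of $L$ are consecutive. Call the other $r-m$ consecutive pairs *gaps*. We *fill* gaps by assigning to them distinct common neighbours in $Y\setminus V(L)$. Choose the order and the filling so that as many gaps as possible are filled. Filling all gaps would give a cycle of length $2r+w(L)>c$. So we may write the order as $s_1,\dots,s_r$, where $s_rs_1$ is an unfilled gap.

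The number of vertices of $Y$ in use is at most $(\ell+m+1)+(r-m-1)=c-r$ if $\ell\ge0$, and at most $r-1$ if $\ell<0$. Both numbers are at most $c-\theta$. Thus $s_1$ and $s_r$ have unused neighbours $x$ and $y$ in $Y$, respectively. They are distinct, since the gap cannot be filled.

At least $2\theta-r-1$ indices $i\in\{1,\dots,r-1\}$ have $xs_{i+1},ys_i\in E(G)$. This number exceeds $m$. For $\ell\ge0$ this follows from $2\theta+r\ge c+3$, and for $\ell<0$ from $r\le c-\theta$. So for one such $i$ the pair $s_is_{i+1}$ is a gap.

Now use the order $s_1,\dots,s_i,s_r,s_{r-1},\dots,s_{i+1}$, and fill its two new gaps with $y$ and $x$. This increases the number of filled gaps, a contradiction. ∎

**Lemma 8.** Let $G$ be a 2-connected $n$-vertex graph with $c(G)\le c$, where $12\le c<n$. Let $C$ be a longest cycle, and put $d=\max_{v\notin C}d_C(v)$ and $q=|C|-d\ge d$.

(a) At most $\max\{d,c/3+1\}(n-|C|)$ edges meet $V(G)\setminus V(C)$.

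(b) If $G$ has no hub and $\theta$ is an integer with $c/3+1\le\theta\le d$, then
$$e(G)\le\theta n+q^2/2-\theta q+(q-\theta+1)(c-\theta).\tag{2}$$

*Proof.* Part (a) follows from Lemma 6.

For (b), take a vertex $v=v_R$ with $d_C(v)=d$, and let $I$ be the set of successors on $C$ of its neighbours. Since $C$ is longest, $I\cup\{v\}$ is independent, and no vertex outside $C$ has two neighbours in $I$. Put $U=V(C)\setminus I$, so that $|U|=q\le c-\theta$. Let $Y$ consist of $I$ and the vertices $v_R$, one for each component $R$ of $G-C$.

Consider the bipartite graph between $U$ and $Y$. While $Y$ is nonempty, delete a vertex of $Y$ of degree less than $\theta$ if there is one. Otherwise delete a vertex of $U$ of degree at most $c-\theta$; one exists by Lemma 7. A vertex of $U$ is deleted only when at least $\theta$ remain. Thus the original sets satisfy
$$e(U,Y)\le(\theta-1)|Y|+(q-\theta+1)(c-\theta).$$
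Also $e(G[Y])\le|Y|$ and $e(G[U])\le q^2/2$. By Lemma 6, there are at most $\theta(n-q-|Y|)$ further edges. Adding these bounds gives (2). ∎

**Proof of Theorem 3.** Put $\theta=\lceil c/3\rceil+1$, and suppose that $G$ has no hub. If $d<\theta$, Lemma 8(a) gives
$$e(G)\le\binom{|C|}{2}+\theta(n-|C|)\le\theta n+c^2/6.$$
If $d\ge\theta$, then $q\le c-\theta\le2\theta$ and $q-\theta+1\le c/3$, so (2) gives $e(G)\le\theta n+2c^2/9$. Both bounds contradict the hypothesis. Hence $G$ has a hub, and Proposition 5(b) applies to a maximal one.

For the last assertion, $f(n,t,c)\ge tn-c^2/4\ge\theta n+c^2/4$. Then $f(n,r,c)\ge e(G)>f(n,t,c)$, and monotonicity gives $r>t$. ∎

## 5. Proof of Theorem 1

Let $c(G)\le c$. The conclusions pass to spanning subgraphs, so we may assume that $G$ is saturated. Put $h=\lfloor c/2\rfloor$ and $t=h-b$. Then
$$1\le b\le0.0005c,\qquad h\ge0.49975c,\qquad t\ge0.499c.$$

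### Large cliques

This step is Kopylov's argument. If $H,H'$ are subgraphs with $\delta(H)+\delta(H')>c$, then any distinct $x\in H$ and $y\in H'$ are adjacent. Otherwise a longest path starting in $H$ and ending in $H'$ has more than $c$ vertices. It contains all $H$-neighbours of its first vertex and all $H'$-neighbours of its last, contradicting (T1).

The *$j$-core* is the largest subgraph of minimum degree at least $j$. Let $K$ be the $(h+1)$-core, and suppose that it is nonempty. Then it is a clique, of order $c-r+1$ for some $1\le r\le h$.

The $(r+1)$-core contains $K$, and by the fact above its other vertices are complete to $K$. So it has minimum degree at least $h+1$ and equals $K$. Thus $V(G)$ has an ordering that starts with $K$ and in which each later vertex has at most $r$ earlier neighbours. Consequently $k\le r$ and $e(G)\le f(n,r,c)$.

Every $K$-forest extends to a cycle containing $K$, so $\mu(K)\le r-1$. If $r\le t$, then (1) and convexity give $r<k+a$, and (i) holds.

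We may therefore assume that $|K|\le c-t\le h+b+1$, with $K$ possibly empty. Order $V(G)$ starting with $K$, so that each later vertex has at most $h$ earlier neighbours. This ordering shows that every set $M$ of $m\ge h$ vertices satisfies
$$e(G[M])\le hm-\binom{h+1}{2}+\binom{b+1}{2}.\tag{3}$$
Also $e(G)>tn-\binom{t+1}{2}+\binom{2b+1}{2}$. Subtracting gives $e(G)-e(G[M])>tn-hm+bh$. Equivalently,
$$\text{every set of $z\le n-h$ vertices meets more than $hz-b(n-h)$ edges.}\tag{4}$$

It remains to find a hub. Indeed, a maximal hub of size $r$ has $f(n,r,c)\ge e(G)>f(n,t,c)$ by Proposition 5. Then $r>t$, and (ii) holds. So suppose that $G$ has no hub.

### Case 1: $n\ge1.15c$

We have $e(G)>0.499cn-0.125c^2>hn/2$. By the Erdős–Gallai bound, a longest cycle $C$ has $|C|\ge h$. Lemma 8(a) and (4) give
$$\max\{d,c/3+1\}>h-b\,\frac{n-h}{n-c}\ge h-5b>0.497c.$$
So $d>0.497c$ and $q<0.503c$.

Apply (2) with $\theta=\lceil0.44c\rceil\le0.4405c$. For $\theta\le q\le c$, the expression $q^2/2-\theta q+(q-\theta+1)(c-\theta)$ increases in $q$ and decreases in $\theta$. At $q=0.503c$ and $\theta=0.44c$ it is less than $-0.059c^2$. Hence
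$$0.499cn-0.125c^2<0.4405cn-0.059c^2.$$
This gives $n<1.13c$, a contradiction.

### Case 2: $n<1.15c$

Nonadjacent vertices $u,v$ satisfy
$$d(u)+d(v)\le n-1.\tag{5}$$
To see this, take a $u$–$v$ path $P$ with more than $c$ vertices. By (T1), $d_P(u)+d_P(v)<|V(P)|$. Also $u$ and $v$ have no common neighbour outside $P$.

Let $Z_0$ be the set of vertices of degree at most $0.45c$. If $|Z_0|\ge14b$, then (4) with $z=14b$ gives $n-h>14(h-0.45c)>0.69c$, which is false. So $|Z_0|<0.007c$.

Let $J$ be the complement of $G-Z_0$, and put $\sigma=n-t$. Then $0.5c\le\sigma\le0.651c$, and $e(G)>f(n,t,c)$ gives $e(J)\le\sigma^2/2$. By (5), each edge $uv$ of $J$ satisfies
$$d_J(u),d_J(v)\ge0.45c-|Z_0|\ge0.44c,\qquad d_J(u)+d_J(v)\ge n-1-2|Z_0|\ge0.44c+\sigma,$$
where $d_J$ denotes degree in $J$. By convexity, the number of non-isolated vertices of $J$ is
$$\sum_{uv\in E(J)}\Big(\frac1{d_J(u)}+\frac1{d_J(v)}\Big)\le\frac{\sigma^2}{2}\Big(\frac1{0.44c}+\frac1\sigma\Big).$$
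The set $A$ of isolated vertices of $J$ therefore has size
$$r\ge t-|Z_0|+\frac\sigma2-\frac{\sigma^2}{0.88c}>0.335c\ge c/3+1.$$
Here the minimum over $\sigma$ is attained at $\sigma=0.651c$.

The set $A$ is a clique in $G$. Let $B$ be the set of vertices outside $A$ that are complete to $A$. Put $Z=V(G)\setminus(A\cup B)\subseteq Z_0$ and $z=|Z|$.

Since $A$ is not a hub, some $A$-forest $L$ has $w(L)>c-2r$. Discard its ears of weight zero and order $A$ cyclically as in Lemma 7. Fill gaps with vertices of $B\setminus V(L)$ as long as any remain, and use edges inside $A$ for the other gaps. The resulting cycle has length $2r+w(L)>c$ or contains $A\cup B$. Hence $n-z\le c$, and in particular $Z\ne\emptyset$.

Vertices of $A$ have degree at least $n-1-z$. By (5), vertices of $Z$ have degree at most $z$. Now (4) gives $z^2>hz-b(n-h)$, so
$$z<b\,\frac{n-h}{h-z}<2b.$$
Thus $k<2b$ and $n<c+2b$. By hypothesis, $a\le c/8$, so $k+a\le0.126c$. Then (1) gives $e(G)>(0.874c)^2/2>0.38c^2$. But (3) with $m=n\le1.001c$ gives $e(G)<0.376c^2$. This contradiction completes the proof. ∎

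## 6. Proof of Theorem 2

Let $c(G)\le c$ and apply Theorem 1. In case (ii) we have $c-2r\le2b-1\le k-3$, and Proposition 5(a) finishes the proof.

Assume (i), and put $g=a-1$, so that $k\ge7g+12$. Add all edges inside $K$. This does not change $\mu(K)$, so $c(G)\le c$ still holds by Lemma 4. Now saturate $G$ and enlarge $K$ to a maximal clique. With $Y=V(G)\setminus K$ and $\mu=\mu(K)$, we have
$$\mu\le c-|K|\le k+g-1,\qquad |Y|>\mu.$$

Call a path *optimal* if it has both ends in $K$, contains $K$, and contains $\mu$ vertices of $Y$. Such paths exist because $K$ is a clique. Replacing a subpath shows that every optimal path $P$ has the following property.

(†) If $x,x'\in P$ are joined by a path with $j$ inner vertices, all outside $P$, then at least $j$ vertices of $Y$ lie strictly between $x$ and $x'$ on $P$.

**Step 1. For every optimal path $P$, the graph $G-P$ has no edges.**

Suppose that $R$ is a component of $G-P$ with $|R|\ge2$. Let $v_R\in R$ have the most neighbours on $P$. If $R$ is a block, put $D=R$ and $z=v_R$. Otherwise choose an end-block $D$ of $R$, with cut vertex $z$, such that $v_R\notin D-z$. Let $v\in D-z$ maximize $p=d_P(v)$.

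Every vertex of $D-z$ has at least $k-p$ neighbours in $D$, so $|D|\ge k-p+1$. Any two vertices of $D$ are joined in $D$ by a path of length at least $k-p$. This is clear if $|D|=2$. Otherwise it follows from (T2), since $d_D(z)\ge2$ and the relevant average degree exceeds $k-p-1$.

If $|D|\ge3$, three disjoint $D$–$P$ paths and (†) give $\mu\ge2(k-p+1)$. If $|D|=2$, then $p\ge k-1$. In both cases $p\ge(k-g+3)/2\ge2$.

There is a $v$–$v_R$ path in $R$ of length $q\ge\max\{1,k-p\}$. Choose sets $X,X'$ of $p$ neighbours on $P$ of $v,v_R$, respectively, and put $j=|X\cap X'|$. Consider the $2p-j-1$ subpaths between consecutive vertices of $X\cup X'$. At least $\max\{j-1,1\}$ of them have one end in $X$ and the other in $X'$. By (†),
$$\mu\ge2p-j-1+q\max\{j-1,1\}\ge2p+q-3\ge k+p-3.$$
Hence $p\le g+2$. The two bounds on $p$ give $k\le3g+1$, a contradiction.

**Step 2. There are sets $U\subseteq K$ and $Y_0\subseteq Y$ with**
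$$|U|\le k+g-1,\qquad|Y_0|\ge k-g-2,\qquad|Y\setminus Y_0|\le2g+2,$$
**such that each vertex of $Y_0$ has at least $k-g-2$ neighbours in $U$.**

Fix and direct an optimal path $P$. Let $U$ be the set of vertices of $K$ whose successor is in $Y$. Then $|U|\le\mu$.

Let $v\notin P$. By Step 1, all its neighbours lie on $P$. By (†), a vertex of $Y$ lies between any two consecutive neighbours. So $v$ has at most $\mu-(k-1)\le g$ neighbours in $Y$.

At most one neighbour of $v$ has its successor in $K$. Indeed, if $x,x'$ were two, we could replace $xx^+,x'x'^+$ by $xv,vx',x^+x'^+$ and gain a vertex of $Y$. At most one neighbour has no successor. Hence $d_U(v)\ge k-g-2$.

It also follows that at least $k-2$ vertices of $Y\cap V(P)$ are successors of neighbours of $v$. Symmetrically, at least $k-2$ are predecessors. So at least $2k-4-\mu$ are both. Exchanging any such vertex with $v$ gives an optimal path with the same set $U$. Each of these vertices therefore also has at least $k-g-2$ neighbours in $U$. Let $Y_0$ consist of them and all vertices outside $P$. The size bounds follow from $\mu\le k+g-1$.

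**Step 3. No path has more than $c+1$ vertices.**

Suppose that a longest path $Q$ has at least $c+2$ vertices. Each end has at least $k$ neighbours, all on $Q$. Rotating at one end, with the other fixed, gives at least $k>2g+2$ possible ends. So we may assume that both ends $y,y'$ lie in $K\cup Y_0$.

By Step 2, $y$ and $y'$ have at least $k-3g-4$ common neighbours in $U$, all on $Q$. The subpaths between consecutive ones number at least $k-3g-5$, and their union is a $K$-forest. Since $2(k-3g-6)>\mu$, two of these subpaths contain at most one vertex of $Y$ each.

Take either of them, running from $x$ to $x'$ with $x$ nearer to $y$. Delete its edges and inner vertices from $Q$, and add $yx'$ and $y'x$. This gives a cycle. As $c(G)\le c$, each of the two subpaths has at least two inner vertices, and hence contains an edge inside $K$.

The cycle obtained from one subpath therefore has an edge inside $K$. It also has at least $c+1-|K|>\mu$ vertices of $Y$. Deleting that edge contradicts the definition of $\mu$.

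**Step 4. There are many dominating vertices.**

By saturation and Step 3, any two nonadjacent vertices are the ends of a longest path, which has $c+1$ vertices. By (T1), their degrees sum to at most $c$. So every vertex of degree greater than $c-k$ is adjacent to all other vertices. This includes every vertex of $K$ with more than $g$ neighbours in $Y$.

Let $A$ be the set of dominating vertices, and put $r=|A|$. Then $A\subseteq K$, since $K$ is a maximal clique. Each vertex of $U\setminus A$ is nonadjacent to at least half of $Y_0$. Each vertex of $Y_0$ is nonadjacent to at most $|U|-(k-g-2)$ vertices of $U$. Double counting gives
$$r\ge2(k-g-2)-|U|\ge k-3g-3,\qquad\text{so}\qquad 2(r-1)>\mu.$$
On the other hand, a path alternating between $A$ and $Y$ shows that $r\le\mu+1<k+a$.

**Step 5. The graph $F=G-A$ has $\operatorname{lf}(F)\le c-2r$, and $r\ge k$.**

Given a linear forest in $F$, join its paths by edges inside $K$ until at most one path has an end in $K$. Fewer than $r$ paths remain. Otherwise $r-1$ of them have both ends in $Y$, and placing these between the vertices of $A$ gives a $K$-forest with at least $2(r-1)>\mu$ vertices of $Y$.

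Hence a maximum linear forest of $F$ has fewer than $r$ paths. Place these paths, and then single unused vertices as far as possible, between cyclically consecutive vertices of $A$. This gives a cycle of length $\min\{n,2r+\operatorname{lf}(F)\}$. So $\operatorname{lf}(F)\le c-2r$.

In the same way, $F$ has no spanning linear forest without isolated vertices, since $G$ is not Hamiltonian. By (T4), there is an inclusion-minimal set $S$ such that $F-S$ has more than $2|S|$ isolated vertices.

By minimality, every nonempty $T\subseteq S$ has more than $2|T|$ neighbours among these isolated vertices. Hall's theorem assigns two such neighbours to each vertex of $S$, all distinct. Thus $\operatorname{lf}(F-S)+2|S|\le\operatorname{lf}(F)$.

By Lemma 4(c), the supergraph $K_{r+|S|}\vee(F-S)$ of $G$ has circumference at most $c$. Saturation forces $S=\emptyset$. So $F$ has an isolated vertex, and $r\ge\delta(G)\ge k$. ∎

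## 7. Sharpness

**The constant $1/3$.** Let $c=3t$ and $G=K_t\vee mK_2$, with $m$ large. Then $c(G)=c$ and $e(G)=(t+\frac12)n-O(c^2)>f(n,t,c)$.

Let $A$ be any set with $t<|A|\le c/2$. There is a path with both ends in $A$ that passes through all of $K_t$ and through $t-1$ matching edges avoiding $A$. So $\lambda(A)\ge t-1>c-2|A|$. Thus the coefficient $\lceil c/3\rceil+1$ in Theorem 3 cannot be lowered below $c/3+1/2$, and the last conclusion of that theorem fails for $t=c/3$.

**The side condition in Theorem 1.** Start with $K_m\vee\overline K_{m-2}$, with $m$ large, and choose distinct $s_1,\dots,s_4$ in $K_m$. Add a path $x_1x_2x_3x_4$, the four edges $x_is_i$, and a vertex $z$ adjacent to $s_1$ and $s_4$. Put $n=2m+3$ and $c=n-1$.

A Hamilton cycle would contain $x_2x_1s_1zs_4x_4x_3$, and so would avoid $x_2x_3$. But deleting this edge and $K_m$ leaves $m+1$ components. So $c(G)\le c$. Also (1) holds with $k=2$, $b=7$ and $k+a=m-6$.

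Condition (i) is preserved by adding edges inside $K$. Here $K$ would contain two vertices of $\overline K_{m-2}$, and joining them makes the graph Hamiltonian.

Condition (ii) is preserved by adding a new vertex adjacent to $A$. Here $A$ would contain two vertices of $\overline K_{m-2}$ or two of $K_m-\{s_1,s_4\}$. In either case the enlarged graph has a cycle longer than $c$.

By Lemma 4, neither (i) nor (ii) holds.

## References

1. J. Akiyama, D. Avis and H. Era, On a {1,2}-factor of a graph, *TRU Math.* 16 (1980), 97–102.
2. J. A. Bondy, Large cycles in graphs, *Discrete Math.* 1 (1971), 121–132.
3. J. A. Bondy and V. Chvátal, A method in graph theory, *Discrete Math.* 15 (1976), 111–135.
4. N. Chen and Y. Tang, The circumference of a graph with given minimum degree and clique number, arXiv:2510.26233.
5. M. Christoph, A. Müyesser and Y. Wigderson, Robustness and hyperstability for the Erdős–Gallai theorem, arXiv:2607.02483.
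6. P. Erdős and T. Gallai, On maximal paths and circuits of graphs, *Acta Math. Acad. Sci. Hungar.* 10 (1959), 337–356.
7. G. Fan, Long cycles and the codiameter of a graph, I, *J. Combin. Theory Ser. B* 49 (1990), 151–180.
8. F. V. Fomin, P. A. Golovach, D. Sagunov and K. Simonov, Longest cycle above Erdős–Gallai bound, arXiv:2202.03061.
9. Z. Füredi, A. Kostochka and J. Verstraëte, Stability in the Erdős–Gallai theorems on cycles and paths, *J. Combin. Theory Ser. B* 121 (2016), 197–228.
10. Z. Füredi, A. Kostochka, R. Luo and J. Verstraëte, Stability in the Erdős–Gallai theorem on cycles and paths, II, *Discrete Math.* 341 (2018), 1253–1263.
11. G. N. Kopylov, On maximal paths and cycles in a graph, *Soviet Math. Dokl.* 18 (1977), 593–596.
12. J. Ma and B. Ning, Stability results on the circumference of a graph, *Combinatorica* 40 (2020), 105–147.
13. J. Ma and L.-T. Yuan, A clique version of the Erdős–Gallai stability theorems, arXiv:2010.13667.
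14. H. Perfect, Applications of Menger's graph theorem, *J. Math. Anal. Appl.* 22 (1968), 96–111.
15. L.-T. Yuan, Circumference, minimum degree and clique number, *Electron. J. Combin.* 31(4) (2024), P4.65.
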